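# A direct proof of Ekedahl's localisation theorem for the Grothendieck ring of stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekedahl proved that the Grothendieck ring of algebraic stacks with affine stabilisers is obtained from that of algebraic spaces by inverting $\mathbb L$ and all $\mathbb L^n-1$. The usual proofs rest on Kresch's stratification theorem, and through it on the structure theory of gerbes. We give a complete proof that uses neither. The vector bundles required come from applying the textbook proof that affine algebraic groups are linear to the groupoid of an arbitrary affine atlas.

## 1. The theorem

Let $k$ be any field. A *space* is an algebraic space of finite type over $k$. A *stack* is an algebraic stack of finite type over $k$ whose field-valued points have affine automorphism group schemes. As usual, spaces and stacks are quasi-separated. Stabilisers need not be smooth or connected.

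The ring $K_0(\mathrm{Stck}_k)$ is additively generated by the isomorphism classes $\{X\}$ of stacks, subject to two relations:

- **(S)** $\{X\}=\{Z\}+\{X\setminus Z\}$ for every closed substack $Z\subset X$.
- **(V)** $\{E\}=\{X\times\mathbb A^n\}$ for every vector bundle $E\to X$ of rank $n$.

Multiplication is given by the product over $k$. The ring $K_0(\mathrm{Spc}_k)$ is defined in the same way from spaces, using only (S). Put $\mathbb L=\{\mathbb A^1\}$.

Let $\mathcal G$ be a class of connected group schemes of finite type over $k$. A superscript $\mathcal G$ denotes the quotient ring obtained by imposing $\{P\}=\{G\}\{Y\}$ for every $G\in\mathcal G$ and every $G$-torsor of spaces $P\to Y$.

**Theorem** (Ekedahl [Ek, Theorem 1.2]). *For every $\mathcal G$, regarding spaces as stacks induces a ring isomorphism*
$$K_0^{\mathcal G}(\mathrm{Spc}_k)\big[\mathbb L^{-1},\,(\mathbb L^n-1)^{-1}:n\ge1\big]\ \xrightarrow{\ \sim\ }\ K_0^{\mathcal G}(\mathrm{Stck}_k).$$

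### Previous proofs

Closely related results are due to Toën [To, Theorem 3.10], Joyce [J, Theorem 4.10] and Behrend–Dhillon [BD, §2.2]. The shortest proofs I know are Ekedahl's and, over $\mathbb C$ with slightly different relations, Bridgeland's [B, Lemma 3.9]. Both send $[P/\mathrm{GL}_n]$ to $\{P\}/\{\mathrm{GL}_n\}$. Both take as given that every stack can be stratified by such quotients. This is a theorem of Kresch [K, Proposition 3.5.9], and it contains the geometric difficulty of the result.

The established route to that stratification has four stages.

1. Flatten the inertia stack, and apply the theorem that a stack with flat inertia is a gerbe over an algebraic space [LM, 10.8, 11.5].
2. Neutralise the gerbe generically by a finite flat cover.
3. Embed the generic stabiliser in some $\mathrm{GL}_n$ and spread out the embedding.
4. Descend the existence of a quotient presentation along the finite flat cover.

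Hall and Rydh [HR, Proposition 2.6] prove a stronger stratification theorem, valid without noetherian hypotheses. Their proof also passes through gerbes and finite field extensions, and uses the resolution property.

### What is new

The contribution is the proof in §2, which replaces these four stages by one construction. Take any affine atlas $p:U\to X$. Finitely many functions on $U\times_XU$ generically distinguish arrows with the same source and target. Any coherent subsheaf of $p_*\mathcal O_U$ containing these functions is generically a vector bundle on which automorphisms act faithfully.

This needs no flatness of inertia, gerbes, coarse spaces or finite covers of the stack. It does not even assume that affine groups are linear: for $X=BG$ it reduces to the classical proof of that fact [W, §3.4]. In §3, a single double count then gives independence of all choices, without refining stratifications.

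Some ingredients have precedents. The relation between faithful bundles and quotient presentations is [EHKV, Lemma 2.12]. Kresch uses the direct image of the structure sheaf of a finite flat cover for stacks with quasi-finite diagonal. Totaro [T, Lemma 4.2] uses coherent approximations to a direct image from a residual gerbe. Counting frames, and comparing presentations by a fibre product, are as in [BD, Ek, B].

### Foundational facts used

Besides definitions and descent, we use the following standard facts.

- **(F1)** Direct image of quasi-coherent sheaves along a quasi-compact, quasi-separated representable morphism commutes with flat base change and with filtered colimits.
- **(F2)** Let $R$ be an algebraic space of finite presentation over a ring $B$, and let $\mathfrak p\subset B$ be a prime. If $R\otimes_BB_{\mathfrak p}$ is affine, then $R\otimes_BB[1/b]$ is affine for some $b\notin\mathfrak p$. This is ordinary spreading out [SP, Tag 07SK].
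- **(F3)** A coherent sheaf on a nonempty reduced noetherian scheme is free on some nonempty open subset. A nonempty space contains a nonempty open subscheme [SP, Tag 06NH].
- **(F4)** An algebraic stack whose objects, over all schemes, have only trivial automorphisms is an algebraic space [SP, Tag 04SZ].

We identify a vector bundle $E$ with its sheaf of sections. Its *frame bundle* $\operatorname{Fr}E$ is the stack of ordered bases of $E$.

## 2. A vector bundle from an atlas

**Proposition.** *Every nonempty reduced stack $X$ has a nonempty open substack carrying a vector bundle whose frame bundle is a space.*

*Proof.* Choose a smooth surjection $p:U\to X$ with $U$ an affine scheme, and put $R=U\times_XU$. The spaces $U$ and $R$ are smooth over $X$, hence reduced. For a scheme $S$, a point of $R(S)$ consists of $u,v\in U(S)$ and an arrow $\alpha:p(u)\to p(v)$. Write $s(\alpha)=u$ and $t(\alpha)=v$.

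The fibres of $(s,t):R\to U\times U$ are affine. Indeed, a nonempty fibre acquires a rational point after a finite field extension, and then becomes isomorphic to an automorphism group.

**Step 1: functions that distinguish arrows.** Let $B\subset\mathcal O(R)$ be the image of $\mathcal O(U\times U)$. It is a nonzero reduced ring. Choose a minimal prime $\mathfrak p$ of $B$. Then $B_{\mathfrak p}$ is a field, namely the residue field of the point $\mathfrak p\in\operatorname{Spec}B\subset U\times U$. So $R\otimes_BB_{\mathfrak p}$ is a fibre of $(s,t)$ and is affine. By (F2), the open subspace
$$W=R\otimes_BB[1/b]\subset R$$
is affine for some $b\in B\setminus\mathfrak p$. It is nonempty because $b$ is a nonzero function on the reduced space $R$.

By (F1), $\mathcal O(W)=\mathcal O(R)[1/b]$. This finitely generated $k$-algebra is therefore generated by $1/b$ and some $f_1,\dots,f_m\in\mathcal O(R)$. These functions have the following property.

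> $(*)$ If $\alpha\in W(S)$ and $\beta\in R(S)$ have the same source and the same target, and $f_j(\alpha)=f_j(\beta)$ for all $j$, then $\alpha=\beta$.

Indeed, $b$ depends only on source and target, so $b(\beta)=b(\alpha)$ is a unit. Thus $\beta$ lies in $W(S)$ and agrees with $\alpha$ on generators of $\mathcal O(W)$.

**Step 2: a coherent sheaf containing them.** Put $\mathcal A=p_*\mathcal O_U$. Flat base change gives $\Gamma(U,p^*\mathcal A)=\mathcal O(R)$. By the definition of the base change map, a section $f$ corresponds to the function
$$f(\alpha)=(v^*\varepsilon)\big(\alpha_*(u^*f)\big).\tag{1}$$
Here $\varepsilon:p^*\mathcal A\to\mathcal O_U$ is the counit, and $\alpha_*:p(u)^*\mathcal A\to p(v)^*\mathcal A$ is the isomorphism induced by $\alpha:p(u)\to p(v)$.

There is a coherent subsheaf $E\subset\mathcal A$ such that $\Gamma(U,p^*E)$ contains every $f_j$. This is standard [LM, 15.4], but we include the argument. For a coherent subsheaf $N\subset p^*\mathcal A$, put
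$$E_N=\ker\big(\mathcal A\to p_*(p^*\mathcal A/N)\big).$$
Flatness and adjunction give $p^*E_N\subset N$, so $E_N$ is coherent. The sheaves $p^*\mathcal A/N$ have filtered colimit zero, and by (F1) so do their direct images. Hence $\mathcal A$ is the filtered union of the $E_N$, and we take $E=E_N$ for $N$ large enough.

**Step 3: frames have no automorphisms.** Since $s$ is smooth, $s(W)$ is a nonempty open subset of $U$. By (F3) it contains a nonempty open subset $U'$ on which $p^*E$ is free. Thus $E$ is a vector bundle of constant rank on the open substack $V=p(U')$.

Let $y\in V(S)$, and let $g$ be an automorphism of $y$ that fixes a basis of $y^*E$. By (F4) it suffices to show that $g=1$, and this can be checked on a smooth cover of $S$. The map $p\circ s:W\to X$ is smooth and its image contains $V$. We may therefore assume that $y=p(u)$ and that there is an arrow $\alpha:p(u)\to p(v)$ in $W(S)$.

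Each $u^*f_j$ comes from a section of $y^*E$, so it is fixed by $g_*$. Since $(\alpha g)_*=\alpha_*g_*$, formula (1) gives $f_j(\alpha g)=f_j(\alpha)$ for all $j$. By $(*)$ we have $\alpha g=\alpha$, so $g=1$. ∎

## 3. Proof of the theorem

Put
$$\Lambda=K_0(\mathrm{Spc}_k)\big[\mathbb L^{-1},(\mathbb L^n-1)^{-1}:n\geq 1\big],\qquad \gamma_n=\prod_{i=0}^{n-1}(\mathbb L^n-\mathbb L^i).$$
Each $\gamma_n$ is a unit of $\Lambda$. Relation (V) holds in $K_0(\mathrm{Spc}_k)$ by noetherian induction, since by (F3) a vector bundle on a nonempty space is trivial on a nonempty open subspace.

**Counting frames.** Let $E\to X$ be a vector bundle of rank $n$, and let $F_i\to X$ parametrise linearly independent $i$-tuples in $E$. Then $F_{i+1}$ is the complement of a rank $i$ subbundle in the rank $n$ bundle $E\times_XF_i\to F_i$. Hence $\{F_{i+1}\}=(\mathbb L^n-\mathbb L^i)\{F_i\}$, and so
$$\{\operatorname{Fr}E\}=\gamma_n\{X\}.\tag{2}$$
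This holds in $K_0(\mathrm{Stck}_k)$, and also in $K_0(\mathrm{Spc}_k)$ when $X$ is a space.

For the universal bundle on $B\mathrm{GL}_n$, equation (2) reads $1=\gamma_n\{B\mathrm{GL}_n\}$. Since $\mathbb L$ divides $\gamma_2$ and $\mathbb L^n-1$ divides $\gamma_n$, the natural map extends to a ring homomorphism
$$\iota:\Lambda\to K_0(\mathrm{Stck}_k).$$

**Definition of the inverse.** A *framing* of a stack $X$ consists of:

- closed substacks $Z_0\supset Z_1\supset\dots\supset Z_r=\emptyset$ of $X$ with $|Z_0|=|X|$;
- on each $X_i=Z_{i-1}\setminus Z_i$, a vector bundle of some rank $n_i$ whose frame bundle $P_i$ is a space.

Framings exist. Start with $Z_0=X_{\mathrm{red}}$, remove the open substack given by the Proposition, and repeat with the reduced complement. The process stops because $|X|$ is noetherian. Given a framing, set
$$\mu(X)=\sum_i\frac{\{P_i\}}{\gamma_{n_i}}\in\Lambda .$$
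By (2) and (S), we have $\iota(\mu(X))=\sum_i\{X_i\}=\{X\}$.

**Independence of the framing.** Let $T\to X$ be a morphism from a space. Then $P_i\times_XT$ is the frame bundle of a rank $n_i$ bundle on the space $X_i\times_XT$. So (2) and (S) give
$$\{T\}=\sum_i\frac{\{P_i\times_XT\}}{\gamma_{n_i}}\quad\text{in }\Lambda.\tag{3}$$
Suppose a second framing has frame bundles $Q_j$ and ranks $m_j$. Applying (3) for each framing to the frame bundles of the other gives
$$\sum_i\frac{\{P_i\}}{\gamma_{n_i}}
=\sum_{i,j}\frac{\{P_i\times_XQ_j\}}{\gamma_{n_i}\gamma_{m_j}}
=\sum_j\frac{\{Q_j\}}{\gamma_{m_j}}.$$
Thus $\mu(X)$ depends only on the isomorphism class of $X$.

**The relations.** A framing of $X$ pulls back to a framing along any representable morphism of stacks $Y\to X$. Hence
$$\mu(Y)=\sum_i\frac{\{P_i\times_XY\}}{\gamma_{n_i}}.\tag{4}$$
Each of (S) and (V) is a relation among stacks representable over $X$. Its base change to $P_i$ is a relation of the same kind among spaces, and so holds in $\Lambda$. By (4), $\mu$ respects (S) and (V). It therefore defines an additive map $\mu:K_0(\mathrm{Stck}_k)\to\Lambda$ with $\iota\mu=\mathrm{id}$.

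**The other composite.** Taking $Y=X\times\mathbb A^1$ in (4) shows that $\mu$ is $\mathbb Z[\mathbb L]$-linear. If $X$ is a space, taking $T=X$ in (3) shows that $\mu(X)=\{X\}$. Given $\lambda\in\Lambda$, choose $d\in\mathbb Z[\mathbb L]$, invertible in $\Lambda$, such that $d\lambda$ is an integer combination of classes of spaces. Then
$$d\,\mu\iota(\lambda)=\mu\iota(d\lambda)=d\lambda .$$
So $\mu\iota=\mathrm{id}$, and $\iota$ is a ring isomorphism.

**Arbitrary $\mathcal G$.** Let $J\subset K_0(\mathrm{Spc}_k)$ be the ideal generated by the torsor relations for $\mathcal G$. The same relations define $K_0^{\mathcal G}(\mathrm{Stck}_k)$, so $\iota$ induces an isomorphism $\Lambda/J\Lambda\cong K_0^{\mathcal G}(\mathrm{Stck}_k)$. Localisation commutes with quotients, so $\Lambda/J\Lambda$ is the stated localisation of $K_0^{\mathcal G}(\mathrm{Spc}_k)$. This proves the theorem. ∎

**Remark.** The only property of $k$ used above is that it is a noetherian ring. The theorem and its proof hold unchanged in that generality.
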